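\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{problem}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\theoremstyle{plain}
\newtheorem*{DupConverse}{Theorem~\ref{Converse}}
\newtheorem*{DupConstant}{Theorem~\ref{Constant}}
\newtheorem*{DupClassification}{Theorem~\ref{Classification}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Iso}{\operatorname{Iso}}

\title[The converse of the isovariant Borsuk--Ulam theorem]{Borsuk--Ulam groups and the converse of the isovariant Borsuk--Ulam theorem}
\author{Claude}
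\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study isovariant maps between representations of a compact Lie group, seen as filtered maps over the poset of orbit types. We show that simplices of such maps can be filled after a subdivision, at a cost which is negligible for large multiples of the representations. From this we deduce an asymptotic converse of the isovariant Borsuk--Ulam theorem for every finite group: there are isovariant maps from $nV$ to $nW$ plus $o(n)$ extra dimensions if and only if the Borsuk--Ulam inequalities hold for all subquotients of prime order. This identifies the isovariant Borsuk--Ulam constant of a finite group with the value of an explicit linear program.

We then combine the same construction with Adams operations. We obtain that a compact Lie group is a Borsuk--Ulam group if and only if its identity component is a torus and its group of components satisfies an explicit condition on permutation characters. In particular, the connected Borsuk--Ulam groups are exactly the tori.
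\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An equivariant map $f$ is \emph{isovariant} if it preserves isotropy groups: $G_{f(x)}=G_x$ for all $x$. These are the equivariant maps which respect the stratification by orbit types. The Borsuk--Ulam theorem says that an isovariant map between representations of the group of order two cannot lower the codimension of the fixed subspace. Wasserman \cite{Wasserman} called a compact Lie group $G$ a \emph{Borsuk--Ulam group} if
\begin{equation}\label{BU}
\dim V-\dim V^G\leq \dim W-\dim W^G
\end{equation}
whenever there is an isovariant map $V\to W$ between representations of $G$. The subject has since developed in several directions.
\begin{itemize}
\item Wasserman proved that solvable groups are Borsuk--Ulam groups, and conjectured that all compact Lie groups are.
\item Further finite examples were found by Nagasaki and Ushitaki \cite{NU}, including the groups $PSL(2,q)$, and by Sumi \cite{Sumi1}, \cite{Sumi2}.
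\item Nagasaki proved that a weak form of \eqref{BU} always holds \cite{NagWeak}. He introduced the \emph{isovariant Borsuk--Ulam constant} $c_G$, the largest $c$ for which \eqref{BU} always holds with its left side multiplied by $c$, and gave lower bounds for connected groups \cite{NagConst}.
\item For some classes of finite abelian groups, Nagasaki proved a converse, constructing isovariant maps from inequalities between dimensions \cite{NagConverse}.
\end{itemize}

The results on finite groups come from one family of obstructions. If there is an isovariant map $V\to W$, then
\begin{equation}\label{Prime}
\dim V^H-\dim V^K\leq \dim W^H-\dim W^K\quad\text{for all } H\lhd K\leq G \text{ with } |K:H| \text{ prime}.
\end{equation}
This raises two questions. Are there other obstructions, that is, does the converse hold beyond the abelian cases? And which compact Lie groups are Borsuk--Ulam groups \cite[Problem A]{NagProblem}?

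In this article we answer the first question asymptotically for all finite groups. We answer the second for all connected groups, and for an arbitrary compact Lie group we reduce it to a finite computation in the group of components.

From Douteau's simplicial approach to stratified homotopy theory \cite{Douteau}, we take a point of view. It is to work with the simplicial sets of filtered maps over a fixed poset, and with the diagrams they form, rather than with single maps. Our construction also resembles his in that a filling problem with no solution can acquire one after a subdivision whose vertices carry colors. In \cite{Douteau}, this is how admissible horns in $\mathrm{Ex}_P(X)$ are filled in $\mathrm{Ex}_P^3(X)$. Here the colors are subgroups, and a simplex of isovariant maps $V\to W$ is filled among the isovariant maps $nV\to (n+k)W$. The subdivision is different from Douteau's, and we do not need his model structure.

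\subsection*{Outline of the paper}
In section \ref{SecOrder}, we define the asymptotic order on representations. We write $V\preceq W$ if there are a representation $C$ and isovariant maps $nV\to nW\oplus m_nC$ with $m_n=o(n)$.

In section \ref{SecFilling}, we fill simplices of isovariant maps, and use this to glue maps which are isovariant for different subgroups. In section \ref{SecReduction}, we deduce that for most $V$ the relation $V\preceq W$ can be checked on proper subgroups (Theorem \ref{Reduction}). This also uses a statement on equivariant maps between spheres, proved in Appendix \ref{Appendix}. The representations left out are monomial. We treat them in section \ref{SecMonomial} with the embedding theorem in codimension three.

In section \ref{SecFinite}, we prove the converse.

\begin{DupConverse}
Let $V$ and $W$ be representations of a finite group. Then $V\preceq W$ if and only if the inequalities \eqref{Prime} hold.
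\end{DupConverse}

The error term cannot be removed in general (Example \ref{ExampleA5}). It can when the inequalities are strict and $W$ contains every non-trivial irreducible representation (Corollary \ref{Strict}). Linear programming duality then gives the constant $c_G$.

\begin{DupConstant}
Let $G$ be a non-trivial finite group. Then $c_G$ is the largest $c$ for which there are numbers $y_{H,K}\geq 0$, indexed by the pairs $H\lhd K\leq G$ of prime index, such that
\[c\dim E\leq \sum y_{H,K}\,(\dim E^H-\dim E^K)\leq \dim E\]
for every non-trivial irreducible representation $E$. In particular, $c_G$ is rational.
\end{DupConstant}

In section \ref{SecAdams}, we turn to groups of positive dimension. Adams operations at many different primes provide virtual representations to which the previous sections apply, and we obtain the following.

\begin{DupClassification}
A compact Lie group $G$ is a Borsuk--Ulam group if and only if its identity component $G_0$ is a torus and, for $\Gamma=G/G_0$, the representation $\R[\Gamma]-\R$ is a non-negative rational combination of the representations $\R[\Gamma/H]-\R[\Gamma/K]$, where $H\lhd K\leq \Gamma$ has prime index.
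\end{DupClassification}

Thus Wasserman's conjecture fails for every compact Lie group whose identity component is not abelian. For finite groups, the sufficiency of the condition is elementary, and conditions of this kind are the ones used in \cite{Wasserman}, \cite{NU}, \cite{Sumi1}. Its necessity is new. We do not decide whether every finite group satisfies it (Problem \ref{FiniteProblem}).

In section \ref{SecApplications}, we give an example and a version of Theorem \ref{Converse} for equivariant embeddings.

The stratified point of view on isovariant maps has also been developed by Yeakel \cite{Yeakel}, who describes their homotopy theory by diagrams of links. Equivariant maps which lower the dimension of representation spheres go back to the fixed point free actions of Conner--Floyd and Oliver \cite{Oliver}, and were studied by Bartsch \cite{Bartsch}. Appendix \ref{Appendix} is a version of their constructions.

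\section{The asymptotic order on representations}\label{SecOrder}

In this section, we define the relation $\preceq$ and show that it is described by a cone in the real representation ring $RO(G)$.

Throughout, $G$ is a compact Lie group, subgroups are closed and maps are continuous. Representations are finite dimensional, and real orthogonal unless stated otherwise. A complex virtual representation is also regarded as a real one. We write $nV$ for the sum of $n$ copies of $V$, and $S(V)$ for the unit sphere. For $U=W-V$ in $RO(G)$, we set
\[d_U(H)=\dim W^H-\dim V^H.\]
Injective equivariant maps are isovariant. Isovariant maps are stable under composition, direct sums, and pullback along group homomorphisms.

\begin{defin}[Asymptotic order]
We write $V\preceq W$ if there are a representation $C$, integers $m_n=o(n)$, and isovariant maps $nV\to nW\oplus m_nC$ for all $n\geq 1$. We let $\Cone(G)\subseteq RO(G)$ be the set of differences $W-V$ with $V\preceq W$.
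\end{defin}

\begin{lemma}\label{Criterion}
Suppose that there is a representation $C$ with the following property: for every $\varepsilon>0$, there are $a\geq 1$, $m\leq \varepsilon a$ and an isovariant map $aV\to aW\oplus mC$. Then $V\preceq W$.
\end{lemma}

\begin{proof}
Let $m_n\leq n$ be the least integer for which there is an isovariant map $nV\to nW\oplus m_n(C\oplus V)$. Write $n=qa+b$ with $0\leq b<a$. The sum of $q$ copies of the given map and of the identity of $bV$ shows that $m_n\leq \varepsilon n+a$. Hence $m_n=o(n)$.
\end{proof}

\begin{prop}\label{ConeProperties}
We have $V\preceq W$ if and only if $W-V\in \Cone(G)$. Moreover:
\begin{enumerate}
\item $\Cone(G)$ is stable under addition, and contains all representations as well as $-\R$;
\item if $kU\in\Cone(G)$ for some $k\geq 1$, then $U\in \Cone(G)$;
\item pullback along a homomorphism $G'\to G$ sends $\Cone(G)$ into $\Cone(G')$.
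\end{enumerate}
\end{prop}

\begin{proof}
The relation $\preceq$ is compatible with sums and pullbacks. The maps $0\to W$ and $\R\to 0$ are isovariant. By Lemma \ref{Criterion}, $kV\preceq kW$ implies $V\preceq W$. It remains to show that $V\oplus A\preceq W\oplus A$ implies $V\preceq W$.

This is the usual argument of reusing a catalyst. Let $h\colon aV\oplus aA\to aW\oplus aA\oplus mC$ be isovariant, with $m\leq \varepsilon a$. Apply $h$ successively $\ell$ times, each time to a new copy of $aV$ and to the copy of $aA$ produced by the previous step. We get an isovariant map
\[\ell aV\subseteq \ell aV\oplus aA\longrightarrow \ell aW\oplus aA\oplus \ell mC\subseteq \ell aW\oplus (a+\ell m)(A\oplus C).\]
Since $(a+\ell m)/\ell a\leq 1/\ell+\varepsilon$, Lemma \ref{Criterion} applies.
\end{proof}

\begin{lemma}\label{Necessary}
Let $U\in \Cone(G)$. Then $d_U(H)\geq d_U(K)$ for all $H\lhd K\leq G$ of prime index. If $G$ is a Borsuk--Ulam group, then $d_U(1)\geq d_U(G)$.
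\end{lemma}

\begin{proof}
An isovariant map $V\to W$ sends $V^H\setminus V^K$ to $W^H\setminus W^K$. It therefore gives a $K/H$-map between the unit spheres of the orthogonal complements of $V^K$ in $V^H$ and of $W^K$ in $W^H$. These actions are free, so the Borsuk--Ulam theorem for cyclic groups of prime order \cite{Dold} gives \eqref{Prime}. Now apply \eqref{Prime}, respectively \eqref{BU}, to the maps $nV\to nW\oplus m_nC$, divide by $n$ and let $n$ tend to infinity.
\end{proof}

\section{Filling simplices of isovariant maps}\label{SecFilling}

Let $P_G$ be the poset of conjugacy classes of subgroups of $G$, ordered by reverse inclusion. A representation is filtered over $P_G$, in the sense of \cite{Douteau}, by $x\mapsto [G_x]$. An equivariant map is isovariant exactly when it is filtered. The equivariant part of Douteau's simplicial set of filtered maps is thus the simplicial set $\Iso_G(V,W)$ whose $k$-simplices are the isovariant maps $V\times|\Delta^k|\to W$.

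Letting the subgroup vary, we get a diagram $H\mapsto \Iso_H(V,W)$. We would like to assemble vertices of this diagram into a coherent family. The difficulty is that these simplicial sets need not even be connected. In this section, we show that the difficulty disappears after a subdivision.

\subsection{A colored subdivision}

\begin{defin}
Let $n\geq 1$, and let $t=(t_0,\dots,t_k)\in|\Delta^k|$. Put $s_{-1}=0$ and $s_j=n(t_0+\dots+t_j)$. For $1\leq i\leq n$ and $0\leq j\leq k$, let $w_{ij}(t)$ be the length of $[i-1,i]\cap[s_{j-1},s_j]$.
\end{defin}

The functions $w_{ij}$ are continuous, and affine on each simplex of the $n$-fold edgewise subdivision of $\Delta^k$. At a vertex of this subdivision they take the values $0$ and $1$. Such a vertex is a coloring of the $n$ summands of $nV$ by the colors $0,\dots,k$.

\begin{lemma}\label{Weights}
We have $\sum_j w_{ij}(t)=1$ for each $i$, and $w_{ij}(t)=0$ if $t_j=0$. For each $t$ and $\ell$, there is at most one pair $(i,j)$ with $i+j=\ell$ and $w_{ij}(t)>0$.
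\end{lemma}

\begin{proof}
The first two claims are clear. Suppose that $w_{ij}$ and $w_{i'j'}$ are positive, with $i<i'$ and $j>j'$. Choose interior points $x$ and $x'$ of the two corresponding intersections. Then $x<i\leq i'-1<x'$ and $x'<s_{j'}\leq s_{j-1}<x$, a contradiction.
\end{proof}

Given $t$, and maps $\varphi_j\colon V\to W$ for those $j$ with $t_j>0$, we define $\Phi(t;\varphi)\colon nV\to (n+k)W$ by
\[\Phi(t;\varphi)(v_1,\dots,v_n)=\Big(\sum_{i+j=\ell}w_{ij}(t)\,\varphi_j(v_i)\Big)_{1\leq \ell\leq n+k}.\]

\begin{prop}\label{Filling}
If the maps $\varphi_j$ with $t_j>0$ are $H$-isovariant, then so is $\Phi(t;\varphi)$.
\end{prop}

\begin{proof}
By Lemma \ref{Weights}, each coordinate has at most one term with a non-zero weight, and every $i$ occurs in some such term. The isotropy group in $H$ of the image of $(v_1,\dots,v_n)$ is therefore
\[\bigcap_{w_{ij}(t)>0}H_{\varphi_j(v_i)}=\bigcap_i H_{v_i}.\qedhere\]
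\end{proof}

In particular, any $k+1$ vertices of $\Iso_H(V,W)$ span a $k$-simplex of $\Iso_H(nV,(n+k)W)$. The cost is $k$ copies of $W$, whatever the value of $n$.

\begin{example}
For $k=1$ and $n=2$, we get the path made of two segments
\[(\varphi_0(v_1),\varphi_0(v_2),0)\rightsquigarrow(\varphi_0(v_1),0,\varphi_1(v_2))\rightsquigarrow(0,\varphi_1(v_1),\varphi_1(v_2)).\]
The colors change one summand at a time, and one spare copy of $W$ is enough.
\end{example}

\subsection{Gluing}

\begin{prop}\label{Gluing}
Let $Z$ be a closed smooth $G$-manifold. There are isotropy groups $H_0,\dots,H_k$ of $Z$ with the following property. If $V$ and $W$ are representations of $G$ such that $\Iso_{H_j}(V,W)$ is non-empty for all $j$, then for every $n$ there is a $G$-map $F\colon Z\times nV\to (n+k)W$ such that $F(z,-)$ is $G_z$-isovariant for all $z\in Z$.
\end{prop}

\begin{proof}
Cover $Z$ by invariant open tubular neighborhoods $Z_0,\dots,Z_k$ of orbits, with equivariant projections $\pi_j\colon Z_j\to G/H_j$. Let $t=(t_0,\dots,t_k)$ be an invariant partition of unity, with the support of $t_j$ contained in $Z_j$.

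Let $\varphi_j\colon V\to W$ be $H_j$-isovariant. For $z\in Z_j$ with $\pi_j(z)=gH_j$, put $\varphi_{j,z}(v)=g\varphi_j(g^{-1}v)$. This does not depend on the choice of $g$, is continuous in $(z,v)$, and satisfies $\varphi_{j,g'z}(g'v)=g'\varphi_{j,z}(v)$ for all $g'\in G$. The map $\varphi_{j,z}$ is isovariant for $gH_jg^{-1}$, which contains $G_z$.

Define $F(z,-)=\Phi(t(z);\varphi_{\bullet,z})$. This is continuous, because $w_{ij}(t(z))$ vanishes outside the support of $t_j$. It is equivariant, and Proposition \ref{Filling} gives the last claim.
\end{proof}

\section{Reduction to proper subgroups}\label{SecReduction}

In this section, we apply Proposition \ref{Gluing} to a manifold $Z$ without fixed points. We need $Z$ to receive maps from all the spheres $S(nV)$, and this imposes a condition on $V$.

For a prime $p$, let $O^p(G)$ be the smallest open normal subgroup of $G$ whose index is a power of $p$. It has no non-trivial finite $p$-group quotient. A complex representation is \emph{monomial} if it is induced from a one-dimensional representation of a subgroup of finite index.

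\begin{defin}[Primary representations]
An irreducible complex representation of $G$ is \emph{primary} if, for some prime $p$, its restriction to $O^p(G)$ contains a one-dimensional representation with connected image. A real representation $V$ \emph{has no primary summand} if no irreducible summand of $V\otimes\C$ is primary.
\end{defin}

The trivial representation is primary, and so is the conjugate of a primary representation. If $G$ is finite, the primary representations are the irreducible ones which factor through a group of prime power order.

\begin{lemma}\label{Primary}
A primary representation is monomial, and it is trivial on $[G_0,G_0]$.
\end{lemma}

\begin{proof}
By Clifford theory, it is induced from an irreducible representation $B$ of a subgroup $K\supseteq O^p(G)$, with $O^p(G)$ acting on $B$ by scalars. The image of $K$ in $U(B)$ is a central extension of a finite $p$-group, hence nilpotent. If it is not abelian, it has a non-central abelian normal subgroup, so $B$ is induced from a proper subgroup of finite index. Repeating this, we find that $B$ is monomial.

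The group $[G_0,G_0]$ is perfect and contained in $O^p(G)$, so it fixes a non-zero vector. Since it is normal, it acts trivially.
\end{proof}

The following is proved in Appendix \ref{Appendix}.

\begin{prop}\label{Compression}
Suppose that $V\neq0$ has no primary summand. Then there is a representation $B$ with $B^G=0$ such that there are $G$-maps $S(nV)\to S(B)$ for all $n\geq 1$.
\end{prop}

We can now state the main tool of this article.

\begin{theo}\label{Reduction}
Let $V$ and $W$ be representations of $G$, and suppose that $V$ has no primary summand. If $V\preceq W$ as representations of every proper subgroup, then $V\preceq W$ as representations of $G$.
\end{theo}

\begin{proof}
We may assume that $V\neq 0$. Let $B$ be as in Proposition \ref{Compression}, and let $H_0,\dots,H_k$ be the subgroups given by Proposition \ref{Gluing} for $Z=S(B)$. They are proper. Let $C_j$ be a representation of $H_j$ witnessing $V\preceq W$, and choose a representation $C$ of $G$ whose restriction to each $H_j$ contains $C_j$.

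Fix $\varepsilon>0$. There are $a\geq 1$ and $m\leq\varepsilon a$ such that, for all $j$, there is an $H_j$-isovariant map from $V'=aV$ to $W'=aW\oplus mC$. For every $n$, we then have $G$-maps
\[c\colon S(nV')\to Z\qquad\text{and}\qquad F\colon Z\times nV'\to (n+k)W',\]
with $F$ as in Proposition \ref{Gluing}. Define $f\colon nV'\to B\oplus (n+k)W'$ by
\[f(\rho x)=\rho\,\big(c(x),F(c(x),x)\big)\qquad (\rho\geq 0,\ x\in S(nV')).\]
This map is continuous and equivariant. For $\rho>0$ and $z=c(x)$, we have $G_x\subseteq G_z$, so
\[G_{f(\rho x)}=G_z\cap G_{F(z,x)}=G_z\cap G_x=G_x.\]
Thus $f$ is isovariant. Its source is $naV$, and its target is contained in $naW\oplus m'(W\oplus C\oplus B)$, where $m'=ka+(n+k)m+1$. For $n$ large, $m'\leq 2\varepsilon na$. Since $W\oplus C\oplus B$ does not depend on $\varepsilon$, Lemma \ref{Criterion} applies.
\end{proof}

\section{Monomial representations}\label{SecMonomial}

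In this section, we construct maps out of monomial representations. We prove the following.

\begin{prop}\label{Monomial}
Let $K\leq G$ have finite index, let $\lambda\colon K\to S^1$ be a character, and let $p_1,\dots,p_r$ be distinct primes, $r\geq 2$. There is an injective $G$-map
\[2(r-1)\Ind_K^G\lambda\longrightarrow \bigoplus_{i=1}^r 2\Ind_K^G\lambda^{p_i}.\]
\end{prop}

Isovariance is not preserved by induction, but injectivity is. So we look for an injective map in the case of the circle. We use the embedding theorem of Browder, Casson, Haefliger, Sullivan and Wall, in the following form.

\begin{theo}[{\cite[Theorem 7]{Pedersen}}]\label{Embedding}
Let $g\colon M\to X$ be a map from a closed topological manifold of dimension $\mu$ to a topological manifold of dimension $\nu$, with $\nu\geq 6$ and $\nu-\mu\geq 3$. If $\pi_j(g)=0$ for $j\leq 2\mu-\nu+1$, then $g$ is homotopic to a locally flat embedding.
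\end{theo}

\begin{lemma}\label{Circle}
Let $L$ be the standard complex representation of $S^1$, and write $L^p$ for its $p$-th tensor power. There is an injective $S^1$-map $2(r-1)L\to\bigoplus_i 2L^{p_i}$.
\end{lemma}

\begin{proof}
Put $n=2(r-1)$. The unit sphere of the target has dimension $2n+3$. A vector with non-zero components in two of the blocks $2L^{p_i}$ has trivial isotropy. So the free part $Y$ of this sphere is the complement of $r$ disjoint $3$-spheres. These have codimension $2n$, hence $Y$ is $(2n-2)$-connected. The quotient $X=Y/S^1$ is a manifold of dimension $\nu=2n+2\geq 6$.

The space $\C P^{n-1}=S(nL)/S^1$ has dimension $\mu=2n-2$, so obstruction theory gives an $S^1$-map $S(nL)\to Y$. Let $g\colon \C P^{n-1}\to X$ be the induced map. Both $S(nL)$ and $Y$ are $(2n-2)$-connected. By the homotopy sequences of the two circle bundles, $g$ is an isomorphism on $\pi_j$ for $j\leq 2n-2$. We have $\nu-\mu=4$ and $2\mu-\nu+1=2n-5$, so $g$ is homotopic to an embedding by Theorem \ref{Embedding}.

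By the covering homotopy theorem, this embedding is covered by an $S^1$-map $S(nL)\to Y$. That map is injective, because the action on $Y$ is free. Its radial extension is the required map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Monomial}]
Pull back the map of Lemma \ref{Circle} along $\lambda$. For a representation $E$ of $K$, the representation $\Ind_K^GE$ is the space of $K$-equivariant functions $G\to E$. Composition with an injective $K$-map $E\to E'$, linear or not, gives an injective $G$-map $\Ind_K^GE\to\Ind_K^GE'$.
\end{proof}

\section{The converse for finite groups}\label{SecFinite}

In this section, $G$ is finite. We prove the converse of the isovariant Borsuk--Ulam theorem, then compute $c_G$. Recall that the Adams operation $\Psi^k$ sends a complex virtual representation with character $\chi$ to the one with character $g\mapsto\chi(g^k)$. When $k$ is prime to $|G|$, it is a Galois conjugation.

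\begin{theo}\label{Converse}
Let $V$ and $W$ be representations of a finite group. Then $V\preceq W$ if and only if the inequalities \eqref{Prime} hold.
\end{theo}

We first show that the order does not see Galois conjugation.

\begin{lemma}\label{Galois}
Let $X$ be a complex virtual representation, and let $k\geq1$ be prime to $|G|$. Then both $\Psi^kX-X$ and $X-\Psi^kX$ belong to $\Cone(G)$.
\end{lemma}

\begin{proof}
By Brauer's induction theorem, we may assume that $X=\Ind_K^G\lambda$ is monomial. Then $\Psi^kX=\Ind_K^G\lambda^k$. For any $r\geq2$, Dirichlet's theorem gives distinct primes $p_1,\dots,p_r$ congruent to $k$ modulo $|G|$. Proposition \ref{Monomial} then gives an injective map $2(r-1)X\to 2r\,\Psi^kX$. Since $r$ is arbitrary, Lemma \ref{Criterion} shows that $X\preceq\Psi^kX$. The same argument, applied to $\Psi^kX$ and to an inverse of $k$ modulo $|G|$, gives $\Psi^kX\preceq X$.
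\end{proof}

\begin{proof}[Proof of Theorem \ref{Converse}]
The direct implication is Lemma \ref{Necessary}. For the converse, let $U\in RO(G)$ satisfy $d_U(H)\geq d_U(K)$ for all $H\lhd K$ of prime index. We must show that $U\in\Cone(G)$.

Let $U'$ be the sum of the $\Psi^k(U\otimes\C)$, for $k$ ranging over the $e$ invertible classes modulo $|G|$. Its character is rational, and $d_{U'}=2e\,d_U$. By Lemma \ref{Galois}, $2eU-U'\in\Cone(G)$. By Proposition \ref{ConeProperties}, it is enough to treat $U'$. So we assume that $U$ is a complex virtual representation with rational character, and we argue by induction on $|G|$.

Adding trivial summands, we may assume that $d_U(G)\geq 0$. Write $U=W-V$, where $V$ and $W$ are complex representations with no common irreducible summand. Then $V$ has no trivial summand. We claim that it has no primary summand.

Let $A$ be a non-trivial primary representation. It factors through a $p$-group, so $A=\Ind_K^G\lambda$ with $\lambda$ of order a power of $p$. The character $\lambda$ is non-trivial, since otherwise $A$ would contain the trivial representation. Let $H=\ker\lambda$, and let $H'/H$ be the subgroup of order $p$ of the cyclic group $K/H$. The multiplicity of $A$ in $U$ is that of $\lambda$ in $U|_K$. The faithful characters of $K/H$ are Galois conjugate, so they all have this same multiplicity in $U|_K$. The sum of their multiplicities is $\frac12(d_U(H)-d_U(H'))\geq 0$. Hence $A$ does not occur in $V$, which proves the claim.

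The restriction of $U$ to a proper subgroup satisfies the same hypotheses, so it lies in the cone by induction. Theorem \ref{Reduction} now gives $V\preceq W$.
\end{proof}

\begin{coro}\label{Strict}
Suppose that all the inequalities \eqref{Prime} are strict, and that $W$ contains every non-trivial irreducible representation. Then there is an isovariant map $nV\to nW$ for all large $n$.
\end{coro}

\begin{proof}
For some $a\geq 2$, the pair $(aV,(a-1)W)$ satisfies \eqref{Prime}. So there are isovariant maps $\ell aV\to \ell(a-1)W\oplus m_\ell C$ with $m_\ell=o(\ell)$. Projecting away a trivial summand is isovariant, so we may assume that $C\subseteq bW$ for some $b$. With $\ell=\lceil n/a\rceil$, we have $\ell(a-1)+bm_\ell\leq n$ for $n$ large.
\end{proof}

\begin{theo}\label{Constant}
Let $G$ be a non-trivial finite group. Then $c_G$ is the largest $c$ for which there are numbers $y_{H,K}\geq 0$, indexed by the pairs $H\lhd K\leq G$ of prime index, such that
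\[c\dim E\leq \sum y_{H,K}\,(\dim E^H-\dim E^K)\leq \dim E\]
for every non-trivial irreducible representation $E$. In particular, $c_G$ is rational.
\end{theo}

\begin{proof}
The constant $c_G$ is the infimum of the ratios $(\dim W-\dim W^G)/(\dim V-\dim V^G)$ over all isovariant maps $V\to W$ with $V\neq V^G$. By Theorem \ref{Converse}, it is also the infimum of these ratios over all pairs satisfying \eqref{Prime}.

Let $v_E$ and $w_E$ denote the multiplicities of the non-trivial irreducible representations. After rescaling, $c_G$ is the minimum of $\sum_E w_E\dim E$ subject to
\[v_E,w_E\geq 0,\qquad\sum_E v_E\dim E=1,\qquad \sum_E(w_E-v_E)(\dim E^H-\dim E^K)\geq 0\]
for all $H\lhd K$ of prime index. Indeed, this linear program is feasible and bounded, and has integer coefficients. So its minimum is attained at a rational point, a multiple of which is a pair of representations. The program in the statement is its dual.
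\end{proof}

\begin{coro}\label{FiniteCriterion}
A finite group $G$ is a Borsuk--Ulam group if and only if $\R[G]-\R$ is a non-negative rational combination of the representations $\R[G/H]-\R[G/K]$, where $H\lhd K\leq G$ has prime index.
\end{coro}

\begin{proof}
The trivial group satisfies both conditions. A non-trivial group is a Borsuk--Ulam group if and only if $c_G=1$. By Theorem \ref{Constant}, this means that there are rational $y_{H,K}\geq 0$ with
\[\sum y_{H,K}(\dim E^H-\dim E^K)=\dim E-\dim E^G\]
for every irreducible $E$; for trivial $E$, both sides vanish. Since $\dim E^H=\dim\operatorname{Hom}_G(\R[G/H],E)$, this is the stated condition.
\end{proof}

\section{Groups of positive dimension}\label{SecAdams}

In this section, we prove the following.

\begin{theo}\label{Classification}
A compact Lie group $G$ is a Borsuk--Ulam group if and only if its identity component $G_0$ is a torus and, for $\Gamma=G/G_0$, the representation $\R[\Gamma]-\R$ is a non-negative rational combination of the representations $\R[\Gamma/H]-\R[\Gamma/K]$, where $H\lhd K\leq \Gamma$ has prime index.
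\end{theo}

The idea is that Proposition \ref{Monomial} holds asymptotically for every representation, once the powers $\lambda^{p_i}$ are replaced by Adams operations at suitable primes.

\subsection{Adams operations at large primes}

Fix an integer $a\geq 1$. By the Jordan--Schur theorem \cite[(36.14)]{CurtisReiner}, there is an integer $J\geq 2a$ such that every periodic subgroup of $GL_a(\C)$ has an abelian normal subgroup of index at most $J$. We call a prime $p$ \emph{large} if $p\equiv 1$ modulo $(aJ)!$. There are infinitely many large primes, and they all exceed $2a^2$.

If $K\leq G$ has index less than $p$, then $g$ and $g^p$ have the same fixed points on $G/K$. The formula for induced characters then gives
\begin{equation}\label{AdamsInd}
\Psi^p\Ind_K^G=\Ind_K^G\Psi^p.
\end{equation}

\begin{lemma}\label{Toral}
Suppose that $G_0$ is a torus. Let $A$ be a complex representation of dimension at most $a$, and let $p$ be large. Then $\Psi^pA$ is an actual representation.
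\end{lemma}

\begin{proof}
We may assume that $A$ is irreducible and faithful. There is a finite subgroup meeting every component of $G$ \cite[Lemme 5.11]{BorelSerre}. Together with the torsion of $G_0$, it generates a dense periodic subgroup. Applying the Jordan--Schur theorem and taking closures, we get an abelian normal subgroup $M\lhd G$ of index $e\leq J$.

By Clifford theory, $A=\Ind_K^GB$, where $M\subseteq K$ acts on $B$ by scalars. Let $b=\dim B$. For $g\in K$, the matrix $B(g)^e$ is scalar, so $B(g)^{be}=(\det B(g))^e\cdot\mathrm{id}$. Since $be$ divides $p-1$, we get
\[B(g)^p=(\det B(g))^{(p-1)/b}\,B(g).\]
Thus $\Psi^pB=B\otimes(\det B)^{(p-1)/b}$ is a representation. As $|G:K|\leq a<p$, we conclude by \eqref{AdamsInd}.
\end{proof}

For a general $G$, let $N=[G_0,G_0]$. Choose a maximal torus $T$ of $N$ and a system of positive roots. Let $G_1$ be the subgroup of elements of $G$ which normalize $T$ and preserve the positive roots. Then $G=NG_1$, $N\cap G_1=T$, and the identity component of $G_1$ is a torus.

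\begin{lemma}\label{Positivity}
Let $A$ be a faithful complex representation of $G$ of dimension at most $a$, and let $p$ be large. For every complex representation $E$ of $G$ which is trivial on $N$, we have
\[\langle\Psi^pA,E\rangle_G=\langle\Psi^pA,E\rangle_{G_1}\geq 0.\]
\end{lemma}

\begin{proof}
We use the argument of Bott \cite{Bott}. Let $\mathfrak n$ be the sum of the positive root spaces, a representation of $G_1$. The flag manifold $G/G_1=N/T$ has a $G$-invariant complex structure whose $(0,i)$-forms are the sections of $G\times_{G_1}\Lambda^i\mathfrak n$. The cohomology of its Dolbeault complex is the trivial representation, in degree $0$. Tensor this complex with a representation $X$ of $G$ and take invariants, which is an exact operation. By Frobenius reciprocity, we get
\[\dim_\C X^G=\sum_i(-1)^i\dim_\C(X\otimes\Lambda^i\mathfrak n)^{G_1}.\]
By additivity, this also holds for the virtual representation $X=\Psi^pA\otimes E^*$.

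By Lemma \ref{Toral}, $X$ is an actual representation of $G_1$. Its weights under $T$ have the form $p\omega$, with $\omega$ a weight of $A$. For $i>0$, a weight $\beta$ of $\Lambda^i\mathfrak n$ is a non-zero sum of distinct positive roots. There are at most $a^2/2$ positive roots, so $|\langle\beta,\alpha^\vee\rangle|\leq 3a^2/2<p$ for every coroot $\alpha^\vee$. As $N$ is semisimple, one of these integers is non-zero. Hence $\beta\neq -p\omega$, and the terms with $i>0$ vanish. The remaining term is the dimension of the space $X^{G_1}$.
\end{proof}

\begin{remark}
When $G$ is connected, this is a form of the fact that high powers of a random element of $G$ are conjugate to uniformly distributed elements of a maximal torus \cite{Rains}.
\end{remark}

\subsection{Proof of the classification}

\begin{prop}\label{Adams}
Let $p_1,\dots,p_r$ be distinct large primes, $r\geq 2$. For every compact Lie group $G$ and every complex representation $A$ of dimension at most $a$, the virtual representation
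\[\Theta(A)=\Psi^{p_1}A+\dots+\Psi^{p_r}A-(r-1)A\]
belongs to $\Cone(G)$.
\end{prop}

\begin{proof}
The operation $\Theta$ is additive and commutes with pullback. By Proposition \ref{ConeProperties}, we may assume that $A$ is faithful. We argue by induction on the triple $(\dim A,\dim G,|G/G_0|)$, ordered lexicographically. If $A$ is reducible, we conclude by additivity. So assume that $A$ is irreducible.

Suppose that $A$ is primary. By Lemma \ref{Primary}, $A=\Ind_K^G\lambda$ with $|G:K|\leq a$. By \eqref{AdamsInd}, $\Psi^{p_i}A=\Ind_K^G\lambda^{p_i}$. Proposition \ref{Monomial} gives $2\Theta(A)\in\Cone(G)$, and so $\Theta(A)\in\Cone(G)$.

Suppose now that $A$ is not primary. Write $\Psi^{p_i}A=W_i-V_i$, where $V_i$ and $W_i$ are complex representations with no common irreducible summand. By Lemma \ref{Positivity}, no irreducible summand of $V_i$ is trivial on $N$. By Lemma \ref{Primary}, none is primary. Hence $\Theta(A)=W-V$, where
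\[V=(r-1)A\oplus\bigoplus_i V_i\]
has no primary summand and $W=\bigoplus_i W_i$. By induction, $V\preceq W$ over every proper subgroup. Theorem \ref{Reduction} gives $V\preceq W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Classification}]
Tori are Borsuk--Ulam groups, and the class of Borsuk--Ulam groups is stable under quotients and extensions \cite{Wasserman}. So if $G_0$ is a torus, then $G$ is a Borsuk--Ulam group if and only if $\Gamma$ is, and Corollary \ref{FiniteCriterion} applies.

Suppose that $G_0$ is not a torus. Let $A\neq 0$ be the complexified Lie algebra of $N=[G_0,G_0]$, with the adjoint action of $G$. It is enough to show that the image of $G$ in $U(A)$ is not a Borsuk--Ulam group. This replacement does not change the Lie algebra of $N$, so we assume that $A$ is faithful. Take $a=\dim_\C A$ and $r=a+1$, and choose $r$ distinct large primes. The complex dimension of $\Theta(A)$ is $ra-(r-1)a=a$.

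Since $N$ is semisimple, $A^G=0$. On the other hand, $G_1$ fixes the sum of the positive coroots, so $A=\C\oplus A'$ as a representation of $G_1$. For $p$ large, $\Psi^pA'$ is an actual representation of $G_1$ by Lemma \ref{Toral}. Lemma \ref{Positivity} then gives
\[\langle\Psi^pA,\C\rangle_G=\langle\C+\Psi^pA',\C\rangle_{G_1}\geq 1.\]
Therefore
\[d_{\Theta(A)}(G)\geq 2r>2a=d_{\Theta(A)}(1).\]
By Proposition \ref{Adams}, $\Theta(A)\in\Cone(G)$. By Lemma \ref{Necessary}, $G$ is not a Borsuk--Ulam group.
\end{proof}

\begin{coro}
A compact Lie group with solvable group of components is a Borsuk--Ulam group if and only if its identity component is a torus. In particular, the connected Borsuk--Ulam groups are the tori.
\end{coro}

\section{Applications and examples}\label{SecApplications}

In this section, we illustrate Theorem \ref{Converse}, extend it to embeddings, and state what remains of Wasserman's conjecture.

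\subsection{The role of the error term}

\begin{example}\label{ExampleA5}
Let $G=A_5$, let $V$ be its irreducible representation of dimension $4$, and let $E$ be an irreducible representation of dimension $3$. Up to conjugacy, there are seven pairs $H\lhd K$ of prime index. The differences between the dimensions of the fixed subspaces are as follows, where $D_k$ is dihedral of order $2k$.
\[
\begin{array}{c|ccccccc}
(H,K)&(1,C_2)&(1,C_3)&(1,C_5)&(C_2,D_2)&(C_3,D_3)&(C_5,D_5)&(D_2,A_4)\\ \hline
V&2&2&4&1&1&0&0\\
E&2&2&2&1&1&1&0
\end{array}
\]
By Theorem \ref{Converse}, $V\preceq 2E$. However, $A_4$ is an isotropy group in $V$ and fixes no non-zero vector of $E$. So there is no isovariant map from $V$ to any multiple of $E$, and the error term is needed. The example also shows that $V\preceq W$ does not imply \eqref{Prime} for pairs which are not normal, here $A_4\subset A_5$.
\end{example}

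\subsection{Equivariant embeddings}

Linear embeddings of representations are governed by multiplicities. Asymptotically, topological embeddings only depend on the dimensions of fixed subspaces.

\begin{theo}
Let $V$ and $W$ be representations of a finite group $G$. The following are equivalent:
\begin{enumerate}
\item there are a representation $C$ and injective $G$-maps $nV\to nW\oplus m_nC$ with $m_n=o(n)$;
\item the inequalities \eqref{Prime} hold, and $\dim V^H\leq\dim W^H$ for every subgroup $H$.
\end{enumerate}
\end{theo}

\begin{proof}
The first condition implies the second by Lemma \ref{Necessary} and invariance of domain. For the converse, define $\preceq$ and $\Cone(G)$ using injective equivariant maps. Lemma \ref{Criterion} and Proposition \ref{ConeProperties} hold with the same proofs, except that $-\R$ is no longer in the cone.

If the maps $\varphi_j$ are injective, then so is $\Phi(t;\varphi)$, because by Lemma \ref{Weights} each $v_i$ can be read from one coordinate. So the maps $F(z,-)$ of Proposition \ref{Gluing} are injective. In the proof of Theorem \ref{Reduction}, the first component of $f(\rho x)$ determines $\rho$ and, if $\rho>0$, the point $z=c(x)$. The second component then determines $x$. So that theorem remains true. Lemma \ref{Galois} was proved with injective maps.

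Finally, the proof of Theorem \ref{Converse} used $-\R\in\Cone(G)$ only to arrange that $d_U(G)\geq 0$. Here the condition $d_U\geq 0$ is assumed. It is preserved by Galois averaging and by restriction to subgroups.
\end{proof}

\subsection{The remaining question}

The complexification of $\R[G/H]-\R[G/K]$ is the sum of the $\Ind_K^G\lambda$, for $\lambda$ a non-trivial character of $K/H$. By Corollary \ref{FiniteCriterion} and Galois averaging, Wasserman's conjecture for finite groups is therefore equivalent to a positive answer to the following question, in which no topology is left.

\begin{problem}\label{FiniteProblem}
Let $G$ be a finite group. Is $\C[G]-\C$ a non-negative rational combination of representations $\Ind_K^G\lambda$, with $\lambda$ a one-dimensional character of prime order?
\end{problem}

It is enough to consider simple groups. If non-trivial characters of arbitrary order are allowed, the answer is positive by the theorem of Aramata and Brauer.

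\appendix

\section{Compressing representation spheres}\label{Appendix}

In this appendix, we prove Proposition \ref{Compression}. As in \cite{Oliver} and \cite{Bartsch}, the proof uses a self-map of a sphere which has degree zero on the relevant fixed sets. The first lemma is an instance of tom Dieck's description of the prime ideals of the Burnside ring \cite[Chapter IV]{tomDieck}. We write $\chi$ for the Euler characteristic, and $N_G$ for normalizers.

\begin{lemma}\label{Euler}
Suppose that $V$ has no primary summand and that $V^H\neq 0$. For every prime $p$, there is a proper subgroup $L$ of $G$ such that $\chi((G/L)^H)$ is prime to $p$.
\end{lemma}

\begin{proof}
Let $Q=O^p(H)$, and let $L'\subseteq N_G(Q)$ be the preimage of a maximal torus of $N_G(Q)/Q$. Like $Q$, the group $L'$ has no non-trivial finite $p$-group quotient.

The identity component of $N_G(L')$ is generated by the identity components of $L'$ and of its centralizer, so it normalizes $Q$. Its image in $N_G(Q)/Q$ is connected and normalizes a maximal torus, hence lies in that torus. So $N_G(L')/L'$ is finite.

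Let $L/L'$ be a Sylow $p$-subgroup of $N_G(L')/L'$. Then $L'=O^p(L)$, so $N_G(L)\subseteq N_G(L')$, and $N_G(L)/L$ is finite of order prime to $p$. Put $M=G/L$. The groups $H/Q$ and $L/L'$ are finite $p$-groups and $L'/Q$ is a torus. Hence, modulo $p$,
\[\chi(M^H)\equiv\chi(M^Q)=\chi(M^{L'})\equiv\chi(M^L)=|N_G(L)/L|\not\equiv 0.\]

Suppose that $L=G$. Then $L'=O^p(G)$. The space $V^Q\otimes\C$ is a non-zero representation of the torus $L'/Q$. So it contains a one-dimensional representation of $O^p(G)$ with connected image. This contradicts the hypothesis on $V$.
\end{proof}

\begin{lemma}\label{Degree}
Let $M\subset S(B)$ be a closed invariant smooth submanifold. There is a $G$-map $h\colon S(B)\to S(B)$ whose restriction to $S(B^H)$ has degree $1-\chi(M^H)$ whenever $\dim B^H\geq 2$.
\end{lemma}

\begin{proof}
Choose an invariant smooth function $u$ on $S(B)$ such that $0$ is a regular value and $\{u\leq 0\}$ is a closed invariant tubular neighborhood of $M$. The vector $u(y)y+\nabla u(y)$ is never zero. Let $h(y)$ be its normalization.

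The gradient of $u$ is tangent to $S(B^H)$. So the restriction of $h$ to $S(B^H)$ is obtained in the same way from the restriction of $u$. We use Morse's index formula \cite{Morse}: for a vector field on a ball with no zero on the boundary, the degree on the boundary, plus the index of the tangential component on the region where the field points inward, equals $1$.

Here this region is $\{u\leq 0\}\cap S(B^H)$, which retracts by deformation onto $M^H$. The tangential component is $\nabla u$, which points outward along the boundary of the region. By the Poincar\'e--Hopf theorem, its index is $\chi(M^H)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Compression}]
The isotropy group of $(v_1,\dots,v_n)$ only depends on the span of the $v_i$. So all the isotropy groups of the spheres $S(nV)$ already occur for $n=\dim V$. Let $\mathcal H$ be a finite set of representatives of their conjugacy classes.

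Fix $H\in\mathcal H$. By Lemma \ref{Euler}, there are finitely many proper subgroups $L_i$ and integers $a_i$ with $\sum_i a_i\chi((G/L_i)^H)=1$. Choose closed surfaces $\Sigma_i$, not necessarily connected or orientable, with $\chi(\Sigma_i)=a_i$ and trivial action. The manifold $M_H=\coprod_i G/L_i\times\Sigma_i$ satisfies $\chi(M_H^H)=1$.

Each $L_i$ is the isotropy group of a vector $b_i$ in some representation $B_i$. Since $L_i\neq G$, we can remove the trivial summand and assume that $B_i^G=0$ and $|b_i|=1$. Let $e_i$ be a smooth embedding of $\Sigma_i$ in an open hemisphere of the unit sphere of $\R^5$. Then $(gL_i,\sigma)\mapsto e_i(\sigma)\otimes gb_i$ is an equivariant smooth embedding of $G/L_i\times\Sigma_i$ in $S(\R^5\otimes B_i)$.

Let $B$ be the sum of $2V$ and of all the $\R^5\otimes B_i$, for all $H\in\mathcal H$. Then $B^G=0$. For each $H\in\mathcal H$, the sphere $S(B)$ contains $M_H$, and $\dim B^H\geq 2$. Lemma \ref{Degree} gives a $G$-map $h_H\colon S(B)\to S(B)$ of degree zero on $S(B^H)$. Let $h$ be the composite of the $h_H$, in any order. It has degree zero on $S(B^H)$, and so is null-homotopic there, for every $H\in\mathcal H$.

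The sphere $S(nV)$ is a finite $G$-CW complex \cite{Illman}, with cells of the form $G/H\times D^j$, $H\in\mathcal H$. Suppose that a $G$-map $c$ to $S(B)$ has been defined on a subcomplex containing the boundary of such a cell. The restriction of $h\circ c$ to $\{H\}\times S^{j-1}$ is null-homotopic in $S(B^H)$. So $h\circ c$ extends over the cell. After finitely many steps, we obtain a $G$-map $S(nV)\to S(B)$.
\end{proof}

\end{document}
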